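\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Hec}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\cont}{ct}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Lem}{Lemma}[section]
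\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title[$\LI$-invariants via the ordinary projector]{Automorphic L-invariants via the ordinary projector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F55; Secondary 11F33, 11F75, 11F80}

\begin{document}

\begin{abstract}
Let $\pi$ be an automorphic representation of a definite unitary group, which is trivial at infinity and Steinberg at a split place $\p$.
We give a short proof of Gehrmann's theorem that the automorphic $\LI$-invariants of $\pi$ agree with the Fontaine--Mazur $\LI$-invariants of its Galois representation.
The proof consists in multiplying an eigenform by a logarithm and applying Hida's projector.
It uses neither patching, eigenvarieties nor locally analytic representation theory, and it needs no assumption on $p$, the tame level, the residual representation or multiplicities.
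We also reprove the non-degeneracy of automorphic $\LI$-invariants for general semi-simple groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $f$ be a newform of weight $2$ that is Steinberg at $p$.
Its $\LI$-invariant can be defined through the local Galois representation of $f$, following Fontaine and Mazur, or through the cohomology of a $p$-arithmetic group, following Teitelbaum and Darmon (see \cite{Te}, \cite{Dar}).
Both definitions compute the derivative of the $U_p$-eigenvalue along the Hida family through $f$ (see \cite{GS}, \cite{BDI}).

In \cite{Ge} Gehrmann extends the second definition to groups of higher rank.
To a suitable automorphic representation $\pi$ that is Steinberg at $\p$, and to a simple root $i$, he attaches a subspace $\LI_i(\pi,\p)$ of $\Hom_{\cont}(F_\p^\times,\Omega)$, where $\Omega$ is a $p$-adic field.
His article culminates in the equality
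\begin{equation}\label{star}
\LI_i(\pi,\p)=\LI_i(\rho)\tag{$\ast$}
\end{equation}
with the Fontaine--Mazur invariant of the Galois representation $\rho$ of $\pi$, for definite unitary groups (see \cite{Ge}, Theorem 5.9).
We know of two proofs in arbitrary rank.
\begin{itemize}
\item Gehrmann computes extension groups of smooth, locally analytic and Banach representations and reduces \eqref{star} to a theorem of Ding (see \cite{Di}).
That theorem rests on the patched eigenvariety and requires Taylor--Wiles hypotheses.
\item Gehrmann and Rosso (see \cite{GR}) take the construction and the codimension bound from \cite{Ge}.
They add the Koszul resolution of Kohlhaase and Schraen, families of overconvergent cohomology classes and deformations of $(\varphi,\Gamma)$-modules.
They need the eigenvariety to be \'etale over weight space at $\pi$, which follows from a multiplicity one hypothesis.
\end{itemize}
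The second method is developed further by Barrera Salazar, Graham and Williams for $GL_n$ over $\Q$ (see \cite{BGW1}, \cite{BGW2}).
Spie\ss{} treats quaternion algebras in \cite{Sp2}.

The aim of this article is a more elementary proof of \eqref{star} without these hypotheses (see Theorem \ref{main}).
Here is the idea.
A $p$-adic automorphic form on a definite group is a continuous function on a profinite set.
Let $f$ be an Iwahori-fixed form in $\pi$ and $\lambda\in\LI_i(\rho)$.
Composing $\lambda$ with the $i$-th fundamental weight gives an additive character $\psi$ of the torus.
We choose a function $s$ that changes by $\psi(t)$ under translation by compact elements $t$ of the torus and form
$$e(s\cdot f),$$
where $e$ is the ordinary projector.
Let $f'$ be the component of this function in the generalized eigenspace of $f$.
Since $\rho$ is not crystalline at any simple root, the Greenberg--Stevens relation forces $U_tf'=f'+\psi(t)f$.
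This observation replaces the geometry of eigenvarieties.
Riemann sums of translates of $f+\eps f'$ then define a map whose existence means that $\lambda\in\LI_i(\pi,\p)$.
Finally, evaluating one function at two points shows that $\ord_\p\notin\LI_i(\pi,\p)$.
As $\LI_i(\rho)$ is a hyperplane, \eqref{star} follows.

Comparing both invariants through a first-order deformation is the strategy of Greenberg and Stevens, and principal series over the dual numbers are used in this way in \cite{Di}, \cite{GR} and \cite{Sp2}.
The formula $e(sf)$ is an infinitesimal analogue of Wiles' construction of families by multiplication with an Eisenstein series (see \cite{Wi}).
Further sources are named where they are used.
From \cite{Ge} and \cite{Di} we take only definitions.
The one deep input, which the earlier proofs use as well, is the construction of Galois representations for classical automorphic forms together with their local properties (see Theorem \ref{galois}).

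The proof of \eqref{star} occupies Sections \ref{Setup}--\ref{Galois} and does not depend on Section \ref{General}.
There we give a direct proof of the result on which the construction of \cite{Ge} rests for general groups: smooth extensions induce isomorphisms on $\pi$-isotypic cohomology.
We do not revisit the results of \textit{loc.\,cit.}\ on derived Hecke algebras or on the completed cohomology of indefinite groups.

\subsection*{Notations.}
We fix an isomorphism $\overline{\Q}_p\cong\C$.
Throughout, $\Omega\subseteq\overline{\Q}_p$ is a sufficiently large finite extension of $\Q_p$ with ring of integers $R$, and $\Omega[\eps]$ is the ring of dual numbers.
We write $C(\cdot,\cdot)$ for continuous and $C^\infty(\cdot,\cdot)$ for locally constant functions.
The reciprocity map sends uniformizers to geometric Frobenius elements.
The cyclotomic character $\kappa$ has Hodge--Tate weight $-1$.

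\section{The setup}\label{Setup}
Let $F$ be a totally real field, $\p$ a place above $p$, and $E/F$ a totally imaginary quadratic extension in which $\p$ splits.
We fix a prime $\q$ of $E$ above $\p$ and a decomposition group $D\subseteq\Gal_E$ at $\q$.
Let $G$ be the adjoint group of a totally definite unitary group over $F$ with $G_E=PGL_{n,E}$.
The prime $\q$ identifies $G_\p=G(F_\p)$ with $PGL_n(F_\p)$.
As in the situation of \cite{Ge}, Section 5.3, we suppose that $E/F$ is unramified and $G$ is quasi-split at all finite places.
This is used only to quote Theorem \ref{galois}.

We fix an automorphic representation $\pi$ of $G(\A)$ such that
\begin{itemize}
\item $\pi_\infty$ is trivial and
\item $\pi_\p$ is the Steinberg representation,
\end{itemize}
and a compact open subgroup $K^\p\subseteq G(\A^{\p,\infty})$ with $\Pi=(\pi^{\p,\infty})^{K^\p}\neq0$.
We view $\Pi$ as a module over the $\Omega$-valued Hecke algebra $\Hec$ of level $K^\p$.
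The group $G_\p$ acts by right translation on functions on the profinite set
$$X=G(F)\backslash G(\A^\infty)/K^\p.$$
The space $C^\infty(X,\overline{\Q}_p)$ is a direct sum of spaces $(\pi'^{\,\p,\infty})^{K^\p}\otimes\pi'_\p$ with $\pi'$ automorphic and trivial at infinity.
In particular, the $G_\p$-representation $C^\infty(X,\Omega)$ is semi-simple.

Let $\Sigma$ be the set of primes $\fl\nmid p$ of $E$ that are split over $F$ and for which $PGL_n(\mathcal O_\fl)$ is a direct factor of $K^\p$.
For $\fl\in\Sigma$ let $T_\fl\in\Hec$ be the double coset of $\diag(\varpi_\fl,1,\dots,1)$.
Note that $\Sigma$ has density one.

\begin{Thm}[Labesse, Shin, Chenevier--Harris, Caraiani and others]\label{galois}
Let $\pi'$ occur in $C^\infty(X,\overline{\Q}_p)$.
There is a continuous semi-simple representation $\rho_{\pi'}\colon\Gal_E\to GL_n(\overline{\Q}_p)$, unramified almost everywhere, with the following properties.
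\begin{enumerate}[(a)]
\item For almost all $\fl\in\Sigma$ the trace of geometric Frobenius at $\fl$ is the eigenvalue of $T_\fl$ on $\pi'$.
\item The restriction $\rho_{\pi'}|_D$ is de Rham with weights $0,\dots,n-1$ at every embedding.
Its Weil--Deligne representation and the Langlands parameter of $\pi'_\p\otimes\lvert\det\rvert^{(1-n)/2}$ have the same semi-simplification.
\item If $\pi'_\p$ is Steinberg or $\rho_{\pi'}$ is irreducible, they have the same Frobenius semi-simplification, including the monodromy operator.
\end{enumerate}
\end{Thm}
\begin{proof}[References]
Pull back the forms in $\pi'$ to the unitary group and choose an irreducible constituent.
This does not change the components at split places.
By \cite{La}, Corollaire 5.3, and \cite{MW}, the constituent has a base change to $GL_{n,E}$, compatible at split and infinite places, which is an isobaric sum of twists of conjugate self-dual cuspidal representations.
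One adds up the Galois representations of the summands (see \cite{Sh}, \cite{CH}) and applies \cite{Car}, Theorem 1.1, to each.
In both cases of (c) there is a single summand.
\end{proof}

We put $\rho=\rho_\pi$ and assume that it is defined over $\Omega$.
Let $\m$ be the annihilator of $\Pi$ in $\Omega[T_\fl:\fl\in\Sigma]$ and let $S\subseteq C(X,\Omega)$ be the closed subrepresentation killed by $\m^2$.

\begin{Cor}\label{isotypic}
The representation $\rho$ is absolutely irreducible.
The smooth vectors of $S$ form a direct sum of Steinberg representations.
\end{Cor}
\begin{proof}
By (c) the monodromy operator of $\rho|_D$ has rank $n-1$.
So the semi-simple representation $\rho$ is indecomposable over $\overline{\Q}_p$.
If $\pi'$ contributes to $S$, then $\rho_{\pi'}\cong\rho$ by (a) and Chebotarev's theorem, and $\pi'_\p\cong\pi_\p$ by (c).
\end{proof}

\section{Local considerations}\label{Local}
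We write down the relevant extensions and a way of mapping principal series into Banach representations.
In this section $G_\p$ may be any split semi-simple group over $F_\p$.

\subsection{Generalized Steinberg representations}
Let $T\subseteq B$ be a split maximal torus and a Borel subgroup, and $N$ the unipotent radical of the \emph{opposite} Borel subgroup.
Let $\alpha_i$, $i\in\Delta$, be the simple roots in $N$, with reflections $s_i$ and fundamental weights $\omega_i$.
Let $K$ be the group of integral points of a Chevalley model, and $N_0$, $T_0$, $B_0$ its intersections with $N$, $T$, $B$.
For $PGL_n$ we follow \cite{Di}: $B$ is lower triangular and $\alpha_i(t)=t_i/t_{i+1}$.

The monoid $T^+=\{t\in T\mid tN_0t^{-1}\subseteq N_0\}$ acts on the $N_0$-invariants of any representation by
$$U_tf=\sum_{\nu\in N_0/tN_0t^{-1}}\nu tf.$$
We fix $z\in T$ with $|\alpha_i(z)|<1$ for all $i$ and put $N_m=z^mN_0z^{-m}$.
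For $m\geq1$ the group $K_m=K\cap z^mKz^{-m}$ has the Iwahori decomposition $K_m=N_mB_0=B_0N_m$.

For $I\subseteq\Delta$ let $P_I\supseteq B$ be the corresponding parabolic subgroup.
The group $G_\p$ acts on $C_I=C(G_\p/P_I,\Omega)$ and $C_I^\infty=C^\infty(G_\p/P_I,\Omega)$ by left translation.
Writing $j$ for $\{j\}$, we put
$$v_I=C^\infty_I\Big/\sum_{J\supsetneq I}C_J^\infty,\qquad \St=v_\emptyset,\qquad \St^{\cont}=C_\emptyset\Big/\,\overline{\textstyle\sum_jC_j}.$$
We use two classical facts (see \cite{BW}, Chapter X, and \cite{Bo1}).
The $v_J$ with $J\supseteq I$ are pairwise distinct and are the Jordan--H\"older factors of $C^\infty_I$, each occurring once.
No non-zero vector of $\St$ is fixed by a parahoric subgroup that is not an Iwahori subgroup.

\subsection{Extensions}\label{Extensions}
The cocycle below is used in \cite{Sp1} for $PGL_2$ and in \cite{BGW1} for $GL_3$.
Fix $i\in\Delta$ and put $Q=P_{\Delta\setminus\{i\}}$.
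A positive multiple $r\omega_i$ is a character of $Q$.
So every $\lambda\in\Hom_{\cont}(F_\p^\times,\Omega)$ gives a homomorphism $\psi=\frac1r\lambda\circ(r\omega_i)\colon Q\to\Omega$ with
\begin{equation}\label{psi}
\psi\circ\alpha_i^\vee=\lambda,\qquad \psi\circ\alpha_j^\vee=0\quad(j\neq i).
\end{equation}
We fix a locally analytic section $G_\p/Q\to K$.
Let $\ell\colon G_\p\to\Omega$ be the function that vanishes on its image and satisfies $\ell(xq)=\ell(x)-\psi(q)$ for $q\in Q$.
The formula
\begin{equation}\label{action}
g(a,u)=(ga+(g\ell-\ell)\cdot gu,\ gu)
\end{equation}
defines an action of $G_\p$ on $C_\emptyset\oplus C_i^\infty$, namely left translation of the pair of functions $(a+\ell u,u)$.

If $j\neq i$ and $u\in C^\infty_{\{i,j\}}$, both $g\ell-\ell$ and $gu$ are right $P_j$-invariant, so their product vanishes in $\St^{\cont}$.
Thus $0\oplus C^\infty_{\{i,j\}}$ is a subrepresentation of $\St^{\cont}\oplus\, C_i^\infty$.
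Dividing by all of these we obtain an extension
$$0\longrightarrow\St^{\cont}\longrightarrow\EE_i(\lambda)\longrightarrow v_i\longrightarrow0,$$
whose cocycle is linear in $\lambda$.

\begin{Rem}\label{same}
Up to a non-zero constant, this is the class of \cite{Ge}, Section 2.4, pushed forward to $\St^{\cont}$.
That class is specified by its pullback to $C^\infty_i$, which is \eqref{action} for the homomorphism $\pm\lambda\circ\alpha_i$ of $B$ in place of $\psi$.
The difference $\lambda\circ\alpha_i-2\psi$ extends to $P_i$, so its cocycle can be chosen with values in $C_i$ and does not contribute.
All functions involved are locally analytic, so the comparison holds before pushing forward.
\end{Rem}

For $\lambda=\ord_\p$ the function $\ell$ is left $K$-invariant.
The same formulas then define a smooth extension $\EE_i^\infty$ of $v_i$ by $\St$, which maps to $\EE_i(\ord_\p)$.

\begin{Lem}\label{nonsplit}
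The extension $\EE_i^\infty$ does not split.
\end{Lem}
\begin{proof}
Let $P'$ be the parabolic subgroup opposite to $P_i$, with unipotent radical $N'\subseteq N$, and put $N_0'=N'\cap K$.
The characteristic function $u$ of $N_0'P_i$ is fixed by the parahoric subgroup of elements of $K$ that lie in $P'$ modulo $\p$.
Hence so is $x=(0,u)$, and every equivariant map $\EE_i^\infty\to\St$ kills $x$.

Let $\nu$ run through representatives of $N_0'/zN_0'z^{-1}$, one of which is $1$.
Since $\sum_\nu\nu zu=u$, such a map also kills
$$\sum_\nu\nu zx-x=(a,0),\qquad a=\sum_\nu(\nu z\ell-\ell)\cdot\nu zu.$$
It remains to show that $a\neq0$ in $\St$.
The alternating sum $\sum_w\operatorname{sgn}(w)a(w)$ over the Weyl group defines a linear form on $\St$, as it vanishes on each $C^\infty_j$.
Only $w=1$ and $w=s_i$ lie in $N'P_i$.
At these points only $\nu=1$ contributes, and $a(w)=\ell(z^{-1}w)-\ell(w)=\psi(w^{-1}zw)$.
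So the alternating sum equals
\[\psi(z)-\psi(s_i^{-1}zs_i)=\ord_\p(\alpha_i(z))\neq0.\qedhere\]
\end{proof}

\subsection{Riemann sums}
Let $A$ be $\Omega$ or $\Omega[\eps]$ and $\chi\colon T\to A^\times$ a continuous character with bounded image, viewed as a character of $B$.
Let $I(\chi)$ be the space of continuous functions $h\colon G_\p\to A$ with $h(xb)=\chi(b)^{-1}h(x)$ for $b\in B$, with the supremum norm on $K$.
Let $h_\chi\in I(\chi)$ be the function with support $N_0B$ that equals $1$ on $N_0$.
For the trivial character we have $I(1)=C_\emptyset$, and the translates $kz^mh_1$, $k\in K$, span $C_\emptyset^\infty$.

The following is an explicit case of Emerton's adjunction for ordinary parts (see \cite{Em}).

\begin{Lem}\label{riemann}
Let $V$ be a Banach $A$-module with a continuous $A$-linear action of $G_\p$ by isometries.
Suppose that $f\in V^{N_0}$ satisfies $U_tf=\chi(t)f$ for all $t\in T^+$.
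Then there is a continuous $A[G_\p]$-linear map $\Phi\colon I(\chi)\to V$ with $\Phi(h_\chi)=f$.
\end{Lem}
\begin{proof}
For $h\in I(\chi)$ and a choice of coset representatives put
$$\Phi_m(h)=\chi(z)^{-m}\sum_{k\in K/K_m}h(k)\,kz^mf.$$
We write $\approx$ for equality up to an error that tends to $0$ as $m\to\infty$, uniformly in all choices.
By the ultrametric inequality such errors do not accumulate in sums.
For $\nu\in N_m$, $t\in T_0$ and unipotent $\bar\nu\in B_0$ we have
$$h(k\bar\nu t\nu)\approx\chi(t)^{-1}h(k),\qquad \bar\nu t\nu z^mf=\chi(t)z^m(z^{-m}\bar\nu z^m)f\approx\chi(t)z^mf,$$
because $\nu$ and $z^{-m}\bar\nu z^m$ tend to $1$.
So the choice of representatives does not matter up to $\approx$.
Next, $K_m/K_{m+1}=N_m/N_{m+1}$ and
$$\sum_{\nu\in N_m/N_{m+1}}h(k\nu)\,\nu z^{m+1}f\approx h(k)\,z^mU_zf=\chi(z)h(k)\,z^mf.$$
Hence $\Phi_{m+1}(h)\approx\Phi_m(h)$, and $\Phi=\lim\Phi_m$ exists.
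It is bounded, $A$-linear and $K$-equivariant.

Let $t\in T^+$.
The function $th_\chi$ has support $tN_0t^{-1}B$ and equals $\chi(t)$ on $tN_0t^{-1}$.
For large $m$, taking representatives in this group gives
$$\Phi_m(th_\chi)=\chi(tz^{-m})\,t\,U_{t^{-1}z^m}f=tf.$$
Thus $\Phi(gh_\chi)=gf$ for all $g$ in the monoid $N_0T^+$.
These $gh_\chi$ span a dense submodule of the functions supported in $N_0B$.
Therefore $\Phi(th)=t\Phi(h)$ for all such functions $h$ and all $t\in T^+$.

Call $g\in G_\p$ \emph{good at} $y\in G_\p/B$ if $\Phi(gh)=g\Phi(h)$ for all $h$ supported in a sufficiently small neighbourhood of $y$.
In that case $g^{-1}$ is good at $gy$, and $g'g$ is good at $y$ whenever $g'$ is good at $gy$.
Elements of $K$ are good everywhere, and elements of $T^+$ are good at the base point.
As $B_0$ and $T^+$ generate $B$, all of $B$ is good at the base point.
Given $g$ and $y=kB$ with $k\in K$, write $g=k'bk^{-1}$ with $k'\in K$ and $b\in B$.
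This shows that $g$ is good at $y$.
Partitioning $G_\p/B$ into small compact open sets we conclude that $\Phi$ commutes with $g$.
\end{proof}

\section{Automorphic L-invariants}\label{Automorphic}
We recall the definition of \cite{Ge} in the setting of Section \ref{Setup}.
For a representation $V$ of $G_\p$ let $\Ah(V)$ be the $G(F)$-module of functions from $G(\A^{\p,\infty})/K^\p$ to the continuous dual of $V$.
Here all linear forms on a smooth representation count as continuous, and $\EE_i(\lambda)=\St^{\cont}\oplus\,v_i$ has the direct sum topology.
We put
$$\sH^d(V)=\HH^d(G(F),\Ah(V)),\qquad \sH^d(V)[\pi]=\Hom_{\Hec}(\Pi,\sH^d(V)).$$
An element $\phi\in\sH^0(V)$ sends $x\in V$ to the function $(g^\p,g_\p)\mapsto\phi(g^\p)(g_\p x)$ on $X$.
This identifies $\sH^0(V)$ with the space of $G_\p$-maps from $V$ to functions on $X$ that are continuous for pointwise convergence.

Let $\phi\in\sH^0(\St)=\Hom_{G_\p}(\St,C^\infty(X,\Omega))$.
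Since $U_th_1=h_1$, Lemma \ref{riemann} applies to $\phi(h_1)$.
The resulting map agrees with $\phi$ on $C_\emptyset^\infty$, so by density it factors through a continuous map $\St^{\cont}\to C(X,\Omega)$.
Thus $\sH^0(\St)=\sH^0(\St^{\cont})$, and $\EE_i(\lambda)$ gives a connecting homomorphism
$$c_i(\lambda)\colon\sH^0(\St)[\pi]\longrightarrow\sH^1(v_i)[\pi].$$

\begin{Def}
The automorphic $\LI$-invariant $\LI_i(\pi,\p)\subseteq\Hom_{\cont}(F_\p^\times,\Omega)$ is the kernel of the linear map $\lambda\mapsto c_i(\lambda)$.
\end{Def}

By Remark \ref{same} this is the space of \cite{Ge}, Definition 3.12; a definite group has only one degree and one sign.
By the long exact sequence, $\lambda\in\LI_i(\pi,\p)$ if and only if every $\phi$ in the $\Pi$-isotypic part of $\sH^0(\St^{\cont})$ extends to a $G_\p$-map from $\EE_i(\lambda)$ to functions on $X$.

\begin{Pro}\label{ord}
We have $\ord_\p\notin\LI_i(\pi,\p)$.
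\end{Pro}
\begin{proof}
Otherwise an embedding $\St\to C^\infty(X,\Omega)$ extends to $\EE_i^\infty$.
The extension takes values in the semi-simple representation $C^\infty(X,\Omega)$.
Projecting onto the image of $\St$ splits $\EE_i^\infty$, contrary to Lemma \ref{nonsplit}.
\end{proof}

\section{Galois representations and ordinary forms}\label{Galois}
After recalling the little Hida theory that we need, we prove the equality \eqref{star}.

\subsection{The ordinary Hecke algebra}
Let $K_0(m)$ and $K_1(m)$, $m\geq1$, be the subgroups of $K$ of elements that are upper triangular, respectively upper unipotent, modulo $\p^m$.
The finite free $R$-modules $M_m=C(X/K_1(m),R)$ have dense union in $M=C(X/N_0,R)$, and they are stable under the commuting operators $T_\fl$ and $U_t$.
The idempotent $e=\lim_kU_z^{k!}$ exists on each $M_m$, and hence as a pointwise limit on $M$.

Let $\T_m\subseteq\End_R(eM_m)$ be the $R$-algebra generated by the $T_\fl$ and $U_t$.
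The profinite ring $\T=\varprojlim\T_m$ acts on $eM$, and $b\mapsto by$ is continuous for every $y\in eM$, because $y$ is a uniform limit of elements of the $eM_m$.
Each $U_t$ divides a power of $U_z$, so $t\mapsto U_t$ extends to a continuous homomorphism $T\to\T^\times$.

The group $zK_0(m+1)z^{-1}$ contains $K_0(m)\cap zK_0(m)z^{-1}$, whose cosets in $K_0(m)$ are represented by $N_0/N_1$.
So $U_z$ maps $K_0(m+1)$-invariants to $K_0(m)$-invariants.
Every $T_0$-invariant element of $M$ is a uniform limit of such invariants, and thus
\begin{equation}\label{control}
(eM)^{T_0}\subseteq eM_1.
\end{equation}

For a character $\chi$ of $T$ let $\chi_j$ be its restriction to the $j$-th diagonal entry.
If its values lie in a profinite group, we view it as a character of $D$.
The next lemma is well known (cf.~\cite{Ger}, Section 2).
We include the argument since we impose ordinarity at only one place.

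\begin{Lem}\label{ordinary}
The rings $\T_m$ are reduced.
If $\pi'$ contributes to $eM_m$, the $U_t$ act on its contribution by a character $\chi$, and $\rho_{\pi'}|_D$ is upper triangular with diagonal $\chi_1,\chi_2\kappa^{-1},\dots,\chi_n\kappa^{1-n}$.
\end{Lem}
\begin{proof}
Put $V=\pi'_\p$ and $\delta(t)=\prod_{j<k}|t_j/t_k|$.
The map $V^{N_0}\to V_N$ to the Jacquet module carries $U_t$ to $\delta(t)^{-1}t$, and each element of its kernel is killed by a power of $U_z$.
So it is injective on $eV^{K_1(m)}$.
Let $\chi$ be an eigencharacter of the $U_t$ on this space; its values are $p$-adic units.
By Frobenius reciprocity $V$ embeds into the normalized principal series of $\chi\delta^{1/2}$.
After twisting by $\delta^{-1}$, the Jacquet module of this principal series has the constituents $w(\chi)\,(w(\delta)/\delta)^{1/2}$, one for each $w$ in the Weyl group (see \cite{Cas}, Section 6.3).
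Only the one with $w=1$ is unit-valued.
Hence $eV^{K_1(m)}$ is a line.
So $\T_m$ acts diagonalizably on $eM_m\otimes\overline{\Q}_p$ and is reduced.

By Theorem \ref{galois} (b) the Weil--Deligne representation of $\rho_{\pi'}|_D$ has the constituents $\chi_j|\cdot|^{1-j}$.
So its filtered $(\varphi,N)$-module with descent data has slopes $0,\dots,n-1$.
Monodromy lowers slopes, hence the part of slope less than $j$ is a subobject of rank $j$.
Its normalized Newton number $0+\dots+(j-1)$ is the smallest Hodge number that a subobject of this rank can have.
By weak admissibility it is admissible with weights $0,\dots,j-1$, and thus comes from a subrepresentation.
The $j$-th graded piece of the resulting flag has weight $j-1$ and Weil--Deligne representation $\chi_j|\cdot|^{1-j}$.
So it is $\chi_j\kappa^{1-j}$.
\end{proof}

\subsection{Fontaine--Mazur invariants}
If $\phi\in\sH^0(\St)$ is killed by $\m$, the form $\phi(h_1)$ is fixed by all $U_t$.
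Thus $\pi$ defines a homomorphism $\theta\colon\T\to R$ with $\theta(U_t)=1$.
By Lemma \ref{ordinary} the representation $\rho|_D$ is upper triangular with diagonal $1,\kappa^{-1},\dots,\kappa^{1-n}$, i.e.~it is \emph{special} in the sense of \cite{Ge}.
Its subquotient in positions $j$ and $j+1$ defines a class $[\rho_j]\in\HH^1(D,\Omega(1))$ up to a non-zero scalar.

\begin{Def}
The Fontaine--Mazur invariant $\LI_j(\rho)$ is the kernel of
$$\cup\,[\rho_j]\colon\Hom_{\cont}(F_\p^\times,\Omega)=\HH^1(D,\Omega)\longrightarrow\HH^2(D,\Omega(1))\cong\Omega.$$
\end{Def}

The classes orthogonal to $\ord_\p$ are the crystalline ones (see \cite{BK}, Section 3).
Since the monodromy operator of $\rho|_D$ has rank $n-1$, no $[\rho_j]$ is crystalline.
Hence
\begin{equation}\label{hyperplane}
\Hom_{\cont}(F_\p^\times,\Omega)=\LI_j(\rho)\oplus\Omega\cdot\ord_\p\qquad\text{for all }j.
\end{equation}

The following is the relation of Greenberg and Stevens (see \cite{GS}).
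The product identity used to interpolate triangularity is taken from \cite{ACC}.

\begin{Pro}\label{GS}
Let $\tilde\theta\colon\T\to\Omega[\eps]$ be a continuous $R$-algebra homomorphism lifting $\theta$, and write $\tilde\theta(U_t)=1+\eps\psi'(t)$.
Then $\psi'\circ\alpha_j^\vee\in\LI_j(\rho)$ for all $j$.
\end{Pro}
\begin{proof}
By Lemma \ref{ordinary} the ring $\T_m$ is a closed subring of a finite product of copies of $\overline{\Q}_p$, indexed by the $\pi'$ that contribute to $eM_m$.
The function $(\operatorname{tr}\rho_{\pi'})_{\pi'}$ takes values in $\T_m$ on a dense set of Frobenius elements, hence everywhere.
In the limit we get a continuous $n$-dimensional pseudocharacter $\tau\colon\Gal_E\to\T$.
Let $\eta_j\colon D\to\T^\times$ be the product of $\kappa^{1-j}$ with the $j$-th component of $t\mapsto U_t$.
Extending $\tau$ linearly, we have
$$\tau\bigl(\sigma\,(g_1-\eta_1(g_1))\cdots(g_n-\eta_n(g_n))\bigr)=0\qquad(\sigma\in\Gal_E,\ g_1,\dots,g_n\in D),$$
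because this holds for each $\rho_{\pi'}$ by Lemma \ref{ordinary}.

A pseudocharacter over a henselian local $\Q$-algebra that lifts the trace of an absolutely irreducible representation over the residue field is the trace of a lift of that representation (see \cite{Ny}, \cite{Ro}).
So $\tilde\theta\circ\tau$ is the trace of a lift $\tilde\rho\colon\Gal_E\to GL_n(\Omega[\eps])$ of $\rho$.
By Burnside's theorem and Nakayama's lemma its image spans the matrix algebra, on which the trace pairing is perfect.
Hence $\tilde\rho$ is continuous and, with $\tilde\eta_j=\tilde\theta\circ\eta_j$,
\begin{equation}\label{product}
(\tilde\rho(g_1)-\tilde\eta_1(g_1))\cdots(\tilde\rho(g_n)-\tilde\eta_n(g_n))=0.
\end{equation}

Choose $g\in D$ with $\kappa(g)$ of infinite order.
The $\tilde\eta_j(g)$ reduce to the $n$ distinct eigenvalues of $\rho(g)$.
So by \eqref{product} the module $\Omega[\eps]^n$ is the direct sum of the corresponding eigenspaces of $g$, each free of rank one.
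Let $V_j$ be the sum of the first $j$ of them.
In \eqref{product} take $g_k=g$ for $k\neq j$.
The product of the factors with $k>j$ has image $V_j$, and the product of those with $k<j$ has kernel $V_{j-1}$.
Thus $D$ preserves $V_j$ and acts on $V_j/V_{j-1}$ by $\tilde\eta_j$.

The module $V_{j+1}/V_{j-1}$ now lifts $[\rho_j]$ to a class with coefficients in
$$\tilde\eta_j/\tilde\eta_{j+1}=\kappa\cdot(1+\eps\,\psi'\circ\alpha_j^\vee).$$
The obstruction to such a lift is $(\psi'\circ\alpha_j^\vee)\cup[\rho_j]$, which therefore vanishes.
\end{proof}

\subsection{Equality of $\LI$-invariants}
The key step is a converse to Proposition \ref{GS}, which holds for every eigenform individually.

\begin{Pro}\label{deform}
Let $f\in eM[1/p]$ be a $\theta$-eigenvector.
Let $\psi\colon T\to\Omega$ be a continuous homomorphism with $\psi\circ\alpha_j^\vee\in\LI_j(\rho)$ for all $j$.
Then there exists $f'\in S^{N_0}$ such that
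\begin{equation}\label{jordan}
U_tf'=f'+\psi(t)f
\end{equation}
for all $t\in T^+$.
\end{Pro}
\begin{proof}
We first solve \eqref{jordan} for $t\in T_0$.
The space $X$ is a finite disjoint union of open orbits $\Gamma\backslash K_0(1)$, with $\Gamma$ finite since $G$ is definite.
On $K_0(1)$ consider the function $\bar\nu t\nu\mapsto\psi(t)$, where $\bar\nu$ is lower unipotent, $t\in T_0$ and $\nu\in N_0$.
Averaging it over each $\Gamma$ gives $s\in C(X/N_0,\Omega)$ with $s(xt)=s(x)+\psi(t)$ for $t\in T_0$.
Then
$$y=e(s\cdot f)$$
satisfies $ty=y+\psi(t)f$ for $t\in T_0$.

By \eqref{control} and Lemma \ref{ordinary} the space $W_0=(eM[1/p])^{T_0}$ is finite-dimensional and $\T$ acts semi-simply on it.
Let $W\subseteq W_0$ be the $\theta$-eigenspace.
For $b\in\T$ the operator $b-\theta(b)$ kills $f$, so it maps $y$ into $W_0$.
Thus $W_0+\Omega y$ is stable under $\T$.
Let $f'$ be the component of $y$ in its generalized $\theta$-eigenspace.
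Then \eqref{jordan} holds for $t\in T_0$, and
$$\partial(b)=(b-\theta(b))f'$$
defines a continuous $R$-linear map $\partial\colon\T\to W$.
In particular $\m^2f'=0$ and $\partial(bb')=\theta(b)\partial(b')+\theta(b')\partial(b)$.

Let $\beta$ be any linear form on $W$.
Proposition \ref{GS} applies to $\theta+\eps\,\beta\circ\partial$.
So the homomorphism
$$\xi(t)=\beta(\partial(U_t))-\beta(f)\psi(t)$$
satisfies $\xi\circ\alpha_j^\vee\in\LI_j(\rho)$ for all $j$.
But $\xi$ vanishes on $T_0$, so each $\xi\circ\alpha_j^\vee$ is a multiple of $\ord_\p$, and hence zero by \eqref{hyperplane}.
The images of the coroots generate a subgroup of finite index in $T$, so $\xi=0$.
As $\beta$ is arbitrary, $\partial(U_t)=\psi(t)f$.
\end{proof}

\begin{Thm}\label{main}
Let $G$ and $\pi$ be as in Section \ref{Setup}.
Then $\rho|_D$ is special and
$$\LI_i(\pi,\p)=\LI_i(\rho)\qquad\text{for all }i\in\Delta.$$
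\end{Thm}
\begin{proof}
The first claim was shown above.
By \eqref{hyperplane} and Proposition \ref{ord} it suffices to prove $\LI_i(\rho)\subseteq\LI_i(\pi,\p)$.
So let $\lambda\in\LI_i(\rho)$ and let $\phi\in\sH^0(\St^{\cont})$ be killed by $\m$.
We have to extend $\phi$ to $\EE_i(\lambda)$.

Let $\psi$ and $\ell$ be as in Section \ref{Extensions}, and put $\chi=1+\eps\psi|_T$ and $f=\phi(h_1)$.
The character $\chi$ has bounded image since $T/T_0$ is finitely generated.
By \eqref{psi} and Proposition \ref{deform} there is $f'\in S^{N_0}$ with $U_t(f+\eps f')=\chi(t)(f+\eps f')$.
Lemma \ref{riemann} gives a map $\Phi\colon I(\chi)\to S\oplus\eps S$ with $\Phi(h_\chi)=f+\eps f'$.
The map
$$C_\emptyset\oplus C_i^\infty\longrightarrow I(\chi),\qquad(a,u)\longmapsto u+\eps(a+\ell u)$$
is equivariant for the action \eqref{action}.
Composing it with the $\eps$-coefficient of $\Phi$ we get a $G_\p$-map
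$$\Psi\colon C_\emptyset\oplus C_i^\infty\longrightarrow S.$$

Since $\eps h_1=\eps h_\chi$, we have $\Psi(h_1,0)=f$.
By equivariance and density $\Psi$ agrees with $\phi$ on $C_\emptyset$, so it factors through $\St^{\cont}\oplus\,C_i^\infty$.
For $j\neq i$ the subrepresentation $0\oplus C^\infty_{\{i,j\}}$ is smooth and does not have $\St$ as a constituent.
By Corollary \ref{isotypic} it is killed by $\Psi$.
Hence $\Psi$ factors through $\EE_i(\lambda)$.
\end{proof}

\begin{Rem}
For $b\in\m$ the map $b\circ\Psi$ factors through $v_i$, so it vanishes by Corollary \ref{isotypic}.
Thus $\Psi$ takes values in the $\m$-eigenspace of the completed cohomology $C(X,\Omega)$.
This is the kind of local-global compatibility that \cite{Ge} imports from \cite{Di}.
\end{Rem}

\section{Smooth extensions - general case}\label{General}
We end by proving \cite{Ge}, Corollary 3.8, which takes the place of Proposition \ref{ord} for other groups.
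Now $G$ is a connected semi-simple group over any number field $F$, split at $\p$, and $\pi$ is a cuspidal representation that is Steinberg at $\p$.
We define $\Hec$, $\Pi$ and $\sH^d(V)$ as before, twisting $\Ah(V)$ by a fixed character of $\pi_0(G_\infty)$.
For the smooth representations below, the spaces $\sH^d(V)[\pi]$ and the maps between them are the duals of spaces and maps that are defined over a number field by means of group homology.
So we may work over $\C$.

Let $H^d=\varinjlim_{K'}\sH^d(\C[G_\p/K'])$, where $K'$ runs through the compact open subgroups of $G_\p$.
This is the cohomology of the tower of locally symmetric spaces.
The cuspidal representations with finite part $\pi^\infty$ contribute a submodule $H^d_\pi\cong(\Pi\otimes\St)^{m_d}$, which is equivariantly isomorphic to a space of harmonic forms (see \cite{Bo2}).
We assume that $\Pi$ is not a subquotient of the Iwahori invariants of any $H^d/H^d_\pi$.
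This is the form in which \cite{Ge} uses its hypothesis (SMO).

The next lemma isolates what is needed from the computations of Dat and Orlik (see \cite{Dat}, \cite{Or}), whose use of central characters it follows.
All Ext-groups are smooth.

\begin{Lem}\label{vanishing}
Let $I=J\sqcup\{i\}\subseteq\Delta$.
There is a non-split extension $\EE_{I,J}$ of $v_I$ by $v_J$ with $\Ext^\ast(\EE_{I,J},\St)=0$.
For $J=\emptyset$ its class is a multiple of that of $\EE_i^\infty$.
\end{Lem}
\begin{proof}
Let $I\mapsto I^*$ be the opposition involution.
The contragredient of $C_I^\infty$ and the representation $C_{I^*}^\infty$ are normalized inductions of one character from two opposite parabolic subgroups, so they have the same constituents.
By descending induction $v_I^\vee\cong v_{I^*}$.

Let $P=P_{\Delta\setminus\{i^*\}}$, with Levi quotient $L$, and let $v^L_{J^*}$ be the generalized Steinberg representation of $L$ of type $J^*$.
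The unnormalized induction
$$Y=\Ind_P^{G_\p}v^L_{J^*}=C^\infty_{J^*}\Big/\sum_{j\notin I^*}C^\infty_{J^*\cup\{j\}}$$
is an extension of $v_{J^*}$ by $v_{I^*}$.
We put $\EE_{I,J}=Y^\vee$.
The Jacquet module of $\St$ with respect to $P$ is $\St^L\otimes\,\delta_P$, where $\delta_P$ is the modulus character.
Duality and Frobenius reciprocity give
$$\Ext^\ast(Y^\vee,\St)=\Ext^\ast(\St,Y)=\Ext_L^\ast(\St^L\otimes\,\delta_P,v^L_{J^*}).$$
This vanishes because $\delta_P$ is non-trivial on the centre of $L$.
By induction on $|J|$ it follows that $\Ext^{|J|}(v_J,\St)$ is one-dimensional for every $J$.
So $v_J$ is not a direct summand of $\EE_{I,J}$, and the last claim follows from Lemma \ref{nonsplit}.
\end{proof}

In \cite{Ge} the extension is defined as any non-zero class in $\Ext^1(v_I,v_J)$, so we may use $\EE_{I,J}$.
The spectral sequence below is a variant of the one in \textit{loc.\,cit.}, Lemma 3.7.

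\begin{Thm}\label{smooth}
The connecting map $\sH^d(v_J)[\pi]\to\sH^{d+1}(v_I)[\pi]$ of $\EE_{I,J}$ is bijective for all $d$, and $\dim\sH^{d+|J|}(v_J)[\pi]=m_d$ for all $J\subseteq\Delta$.
\end{Thm}
\begin{proof}
Let $C^\bullet$ be the smooth part of the standard cochain complex of $G(F)$ with values in functions on $G(\A^\infty)/K^\p$, twisted by the sign character.
For smooth $V$, Frobenius reciprocity identifies $\Hom_{G_\p}(V,C^\bullet)$ with the cochain complex of $\Ah(V)$, which is exact in $V$.
So $C^\bullet$ is a complex of injectives with cohomology $H^\ast$, and there is an $\Hec$-equivariant spectral sequence
$$\Ext^a(V,H^b)\Longrightarrow\sH^{a+b}(V).$$
By our assumption and Jacobson's density theorem, some $h\in\Hec$ is the identity on $\Pi$ and kills the finite-dimensional space of Iwahori invariants of $H^\ast/H^\ast_\pi$.
These invariants generate the component of $H^\ast/H^\ast_\pi$ in the Iwahori block (see \cite{Bo1}).
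Hence, for $V$ in that block, inverting $h$ turns the initial terms into $\Ext^a(V,\St)\otimes\Pi^{m_b}$.
By Lemma \ref{vanishing} we get $\sH^\ast(\EE_{I,J})[h^{-1}]=0$.
So the connecting maps are bijective after inverting $h$.

The compactly supported cochains on the building form a projective resolution of $\St$ (see \cite{BS}, Theorem 5.6).
Its higher terms are generated by vectors fixed by parahoric subgroups that are not Iwahori subgroups.
So $\Ext^a(\St,\St)=0$ for $a>0$, and $\sH^d(\St)[h^{-1}]$ has dimension $m_d\dim\Pi$.
On the other hand, resolve $\Ah(\St)$ by the de Rham complex of the symmetric space.
Harmonic forms then give an $\Hec$-linear map
$$\Pi^{m_d}=\Hom_{G_\p}(\St,H^d_\pi)\longrightarrow\sH^d(\St).$$
It is injective, as its composition with the edge map to $\Hom_{G_\p}(\St,H^d)$ is the inclusion.
So it is bijective after inverting $h$.

Composing with connecting maps we obtain $\Hec$-linear maps $\Pi^{m_d}\to\sH^{d+|J|}(v_J)$ that are bijective after inverting $h$.
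Such a map is injective and its cokernel contains no copy of $\Pi$.
Therefore it is bijective on $\pi$-parts, and both claims follow.
\end{proof}

In degree $d$ the $\LI$-invariant of \cite{Ge} is the kernel of a linear map
$$\Hom_{\cont}(F_\p^\times,\Omega)\longrightarrow\Hom\bigl(\sH^d(\St)[\pi],\sH^{d+1}(v_i)[\pi]\bigr),$$
which sends $\ord_\p$ to a non-zero multiple of the connecting map of $\EE_i^\infty$.
By Theorem \ref{smooth} it does not contain $\ord_\p$ if $m_d\neq0$, and it is a hyperplane if $m_d=1$.
This recovers \cite{Ge}, Proposition 3.14.

\end{document}
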